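\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\en}{\mathsf e}
\newcommand{\di}{\mathsf d}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[2]{\medskip\noindent{\it\underline{Step #1:} #2}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Controlled chemo-repulsion in three dimensions]{Bounded signals, weaker damping and blow-up in the controlled three-dimensional chemo-repulsion model with potential production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chemo-repulsion, suitable weak solutions, regularity criterion, bilinear control, blow-up.}
\subjclass[2020]{35A01; 35B44; 35B65; 35Q92; 49J20}

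\begin{abstract}
We consider, in a bounded three-dimensional domain with non-flux boundary conditions, the controlled system
\[
\partial_tu-\Delta u=\nabla\cdot(u\nabla v)+ru-\mu u^k,\qquad
\partial_tv-\Delta v+v=u^p+fv\,1_{\Omega_c}.
\]
Guill\'en-Gonz\'alez, Mallea-Zepeda, Rodr\'iguez-Bellido and Villamizar-Roa constructed weak solutions when $p\le5/3$, or when $\mu>0$ and $k=p$. They also proved that a weak solution is strong if $u\in L^{5p/2}\cap L^{10/3}$ in space-time. We improve both results. First, the damping exponent can be lowered to $k=\min\{p-2/3,(p+1)/2\}$. Secondly, for every $p>1$, a weak solution satisfying the local energy inequality is strong as soon as the signal $v$ is bounded, with no further condition on $u$. This gives optimal controls for a quadratic tracking cost under an upper bound on the signal. Finally, a restriction on $p$ is unavoidable without damping: for every $p>5$ we construct an admissible control that drives $\int_\Omega v$ to infinity in finite time.
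\end{abstract}
\maketitle

\section{Introduction}

Chemo-repulsion models describe cells that move away from a substance which they produce themselves. Let $\Omega\subset\R^3$ be a bounded domain and $Q=(0,T)\times\Omega$. We study
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_tu-\Delta u=\nabla\cdot(u\nabla v)+ru-\mu u^k&\text{in }Q,\\
\partial_tv-\Delta v+v=u^p+fv\,1_{\Omega_c}&\text{in }Q,\\
\partial_{\bf n}u=\partial_{\bf n}v=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0\ge0,\quad v(0)=v_0\ge0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $1<k\le p$ and $r,\mu\ge0$. Here $u$ is the cell density and $v$ is the concentration of the signal. The control $f$ adds or removes signal in a subdomain $\Omega_c\subseteq\Omega$.

For the uncontrolled problem with linear production, Cie\'slak, Lauren\c cot and Morales-Rodrigo \cite{CLM} obtained global classical solutions in two dimensions and global weak solutions in three. Global regularity in three dimensions is still open; see the recent account in \cite{LLM}. A sufficient condition on convex domains, $\nabla\sqrt u\in L^4(0,T;L^2)$, is given in \cite{CFHS}.

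For the controlled problem, two-dimensional domains with $1<p\le2$ are treated in \cite{GMV}, and three-dimensional domains with $p=1$ in \cite{GMR}. The closest work to ours is \cite{GMRV}, which covers three dimensions and $p>1$. Its Theorem~2.3 gives weak solutions for $f\in L^{5/2}$ if $r=\mu=0$ and $p\le5/3$, or if $r,\mu>0$ and $k=p$. Its Theorem~2.4 shows that a weak solution is strong when
\begin{equation}\label{old}
u\in L^{5p/2}(Q)\cap L^{10/3}(Q).
\end{equation}
Optimal controls are then found for a cost that contains both norms in \eqref{old}.

This leaves three questions: how much damping is needed, whether regularity can be read from the signal alone, and whether the restriction on $p$ comes only from the method. Our contributions are the following.
\begin{itemize}
\item Weak solutions exist as soon as $\mu>0$ and $k\ge\min\{p-2/3,(p+1)/2\}$, and they satisfy a local energy inequality (Theorem~\ref{T1}). For quadratic production, $k=4/3$ suffices. The classical term $ru-\mu u^2$ covers $2\le p\le3$.
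\item Such a solution is strong whenever $v\in L^\infty(Q)$, whatever the size of the bound (Theorem~\ref{T2}). The full criterion contains \eqref{old}. The condition $u\in L^{10/3}(Q)$ is superfluous for every weak solution.
\item Under a constraint $v\le v_{\max}$, optimal controls with strong states exist for the usual quadratic tracking of the states (Theorem~\ref{T3}).
\item If $r=\mu=0$ and $p>5$, a control in $L^q(Q)$ with $q>5/2$ can make $\int_\Omega v$ blow up in finite time. Then no weak solution with the local energy inequality exists (Theorem~\ref{T4}).
\end{itemize}
We know of no earlier signal criterion or blow-up example for \eqref{sys}. We do not settle existence for $\mu=0$ and $5/3<p\le5$, nor unconditional regularity for $f=0$.

Several ideas come from elsewhere. The cancellation behind the energy is that of \cite{CLM,GMRV}. The small-energy iteration follows Caffarelli, Kohn and Nirenberg \cite{CKN}. Shi, Wang and Yang \cite{SWY1,SWY2} recently proved global regularity for chemotaxis with \emph{consumption}, where the signal is automatically bounded. They combine the sign of the source in the signal equation, a fourth-power gradient estimate and an $\varepsilon$-regularity criterion. Our criterion uses the same three ingredients. However, we work with weak solutions and a rough control, and we find the small scale by a quantitative summation instead of a rescaling limit. In the blow-up example we prescribe the state and read off the control, as is done for regular solutions in \cite[Remark~4.1]{GMRV}.

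Section~2 states the results. Section~3 deals with existence and regularity, and Section~4 with the control problem and the blow-up. An appendix contains a linear estimate for rough drifts.

\section{Main contributions}

\subsection{Basic notation}
Throughout, $\partial\Omega$ is of class $C^{2,1}$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $L^a(Y)$ for $L^a(0,T;Y)$, and $p'=p/(p-1)$. The notation $A\lesssim B$ means $A\le CB$. As in \cite{GMRV}, we set
\begin{gather*}
H^2_{\bf n}=\{w\in H^2(\Omega):\partial_{\bf n}w=0\},\qquad W_2=L^\infty(L^2)\cap L^2(H^1),\\
\alpha=\max\{3,3(p-1)\},\qquad \beta=5\alpha/3,\\
X=\{u\in L^\infty(L^\alpha)\cap L^\beta(Q):\nabla u\in L^2(Q),\ \partial_tu\in L^2((H^1)')\},\\
X_v=\{v\in C([0,T];W^{6/5,5/2})\cap L^{5/2}(W^{2,5/2}):\partial_tv\in L^{5/2}(Q),\ \partial_{\bf n}v=0\}.
\end{gather*}
Note that $\alpha\ge3p/2$ and $\beta\ge\max\{5,5p/2,5(p-1)\}$.

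By maximal regularity, the Neumann heat problem with source in $L^{5/2}(Q)$ and datum in $W^{6/5,5/2}\subset W^{1,3}$ has its solution in $X_v$. If $w\in X_v$, then $\nabla w\in L^5(Q)$ and $w\in L^\infty(L^m)$ for all $m<\infty$ (see \cite[Lemma~2.1]{GMRV}). The H\"older, Gagliardo--Nirenberg and Young inequalities give, for $\delta>0$ and any interval $I$,
\begin{align}
\|w\|^2_{L^{10/3}(I\times\Omega)}&\lesssim\esssup_I\|w\|^2+\int_I\|w\|_{H^1}^2,\label{GN1}\\
\|bw\|^2&\le\delta\|w\|_{H^1}^2+C_\delta\|b\|_{L^5}^5\|w\|^2,\label{GN2}\\
\|fw\|^2&\le\delta\|\Delta w\|^2+C_\delta\big(1+\|f\|_{L^{5/2}}^{5/2}\big)\|w\|_{H^1}^2\qquad(w\in H^2_{\bf n}).\label{GN3}
\end{align}
The Neumann heat kernel $G$ is symmetric and has unit mass. For $0<t\le T+2$ it satisfies
\begin{equation}\label{HK}
ct^{-3/2}e^{-C|x-x'|^2/t}\le G(t,x,x'),\qquad
G+\sqrt t\,|\nabla_xG|\le Ct^{-3/2}e^{-c|x-x'|^2/t};
\end{equation}
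see \cite{GS} for the lower bound and \cite{EI} for the upper bounds.

We extend $f$ by zero outside $\Omega_c$ and abbreviate
\[
P=u^p,\qquad g=fv-v,\qquad \en=\frac P{p-1}+\frac{|\nabla v|^2}2,\qquad \di=|\nabla u^{p/2}|^2+|D^2v|^2 .
\]
Thus $\partial_tv-\Delta v=P+g$. The value of $\en$ on the initial data is denoted by $\en_0$.

\subsection{Results on existence and regularity}

\begin{definition}\label{def}
Let $f\in L^{5/2}(Q)$ and $(u_0,v_0)\in L^p\times H^1$. A \emph{weak solution} of \eqref{sys} is a pair $u,v\ge0$ with
\[
u\in L^\infty(L^p)\cap L^{5p/3}(Q),\qquad\nabla u\in L^{5/4}(Q),\qquad v\in L^\infty(H^1)\cap L^2(H^2_{\bf n}),
\]
such that the $v$-equation holds a.e., $v(0)=v_0$, and
\[
\iint_Q\big(-u\,\partial_t\varphi+(\nabla u+u\nabla v)\cdot\nabla\varphi\big)=\int_\Omega u_0\varphi(0)+\iint_Q(ru-\mu u^k)\varphi
\]
for all $\varphi\in C^1(\overline Q)$ with $\varphi(T)=0$. It is \emph{strong} if $(u,v)\in X\times X_v$. It is \emph{suitable} if $u^{p/2}\in W_2$ and, for every $0\le\varphi\in C^1(\overline Q)$ and a.e.\ $t$,
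\begin{multline}\label{suit}
\int_\Omega(\en\varphi)(t)+\int_0^t\!\!\int_\Omega\varphi\Big(\frac4p|\nabla u^{p/2}|^2+|\Delta v|^2\Big)\le\int_\Omega\en_0\varphi(0)\\
+\int_0^t\!\!\int_\Omega\Big[\en\,\partial_t\varphi+(p'rP-g\Delta v)\varphi-\Big(\frac{\nabla P}{p-1}+(p'P+\Delta v+g)\nabla v\Big)\cdot\nabla\varphi\Big].
\end{multline}
\end{definition}

Every weak solution in the sense of \cite{GMRV} is a weak solution in this sense.

\begin{theorem}[Existence of suitable weak solutions]\label{T1}
Let $f\in L^{5/2}(Q)$ and $(u_0,v_0)\in L^p\times H^1$. Assume that $p\le5/3$, or that
\[
\mu>0\quad\text{and}\quad k\ge\min\Big\{p-\frac23,\ \frac{p+1}2\Big\}.
\]
Then \eqref{sys} has a suitable weak solution. Moreover, $\mu u^{p+k-1}\in L^1(Q)$ and $\nabla u\in L^{\gamma(p)}(Q)$, where $\gamma(p)=\min\{2,5p/(p+3)\}$.
\end{theorem}

The proof occupies Subsections \ref{s:reg} and \ref{s:ex}. For $2<p<12/5$, the exponent $\gamma(p)=2$ also improves the value $25p/(18+5p)$ of \cite{GMRV}.

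\begin{theorem}[Regularity criterion]\label{T2}
Let $5/2<s<\infty$, $f\in L^{5/2}(L^s)$ and $(u_0,v_0)\in L^\alpha\times W^{6/5,5/2}$. A weak solution of \eqref{sys} is strong if one of the following holds:
\begin{enumerate}
\item[(i)] it is suitable and $v\in L^\infty(Q)+X_v$;
\item[(ii)] $u\in L^{5p/2}(Q)$.
\end{enumerate}
Strong solutions are unique and suitable. If $(u,v)$ is suitable and $v\in L^\infty(Q)$, then
\begin{equation}\label{bound}
\|(u,v)\|_{X\times X_v}\le K\big(\|v\|_{L^\infty(Q)},\|f\|_{L^{5/2}(L^s)}\big),
\end{equation}
where $K$ is nondecreasing and depends only on the initial data, $\Omega$, $T$ and the parameters.
\end{theorem}

The proof is in Subsection \ref{s:crit}.

\begin{remark}
Condition (i) is also necessary. Through the linear theory of the heat equation, \eqref{old} yields $v\in X_v$ at once. A bounded signal yields no estimate for $u^p$ in $L^m(Q)$ with $m>1$ in that way, so the nonlinear structure has to be used. When $v\in L^\infty(Q)$, our proof gives strong regularity even for $f\in L^{5/2}(Q)$.
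\end{remark}

\subsection{A related optimal control problem}
Take $s$ and $(u_0,v_0)$ as in Theorem~\ref{T2}. Let $\mathcal F\subset L^{5/2}(L^s(\Omega_c))$ be closed and convex, and let $v_{\max}>0$. Define $\mathcal S_{ad}$ as the set of triples $(u,v,f)$ such that $f\in\mathcal F$, $(u,v)$ is a suitable weak solution of \eqref{sys}, and $v\le v_{\max}$. For $u_d,v_d\in L^2(Q)$ and $\gamma_u,\gamma_v,\gamma_f\ge0$, put
\[
J(u,v,f)=\frac{\gamma_u}2\|u-u_d\|^2_{L^2(Q)}+\frac{\gamma_v}2\|v-v_d\|^2_{L^2(Q)}+\frac{2\gamma_f}5\|f\|^{5/2}_{L^{5/2}(L^s)}.
\]

\begin{theorem}[Existence of a global optimum]\label{T3}
Assume that $\mathcal S_{ad}\neq\emptyset$, and that $\gamma_f>0$ or $\mathcal F$ is bounded. Then all the states in $\mathcal S_{ad}$ are strong solutions, and $J$ attains its minimum on $\mathcal S_{ad}$.
\end{theorem}

In contrast with \cite[Theorem~2.8]{GMRV}, the cost need not involve $u$ at all. The last result shows that existence and regularity can really fail.

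\begin{theorem}[Blow-up driven by the control]\label{T4}
Let $\Omega=\Omega_c=\{1<|x|<2\}$, $r=\mu=0$, $p>5$ and $5/2<q<p/2$. There exist $T>0$, smooth positive initial data and $f\in L^q(Q)\cap C^\infty([0,T)\times\overline\Omega)$ such that \eqref{sys} has a smooth positive solution in $[0,T)\times\overline\Omega$ with
\[
\lim_{t\uparrow T}\int_\Omega v(t)=+\infty .
\]
For these data there is no suitable weak solution on $(0,T)$, and in particular no strong one.
\end{theorem}

Theorems \ref{T3} and \ref{T4} are proved in Subsections \ref{s:opt} and \ref{s:blow}.

\section{Existence of weak and strong solutions}

\subsection{Energy computations}

\begin{lemma}\label{L:strong}
Let $(u_0,v_0)\in L^\alpha\times W^{6/5,5/2}$, and let $(u,v)$ be a weak solution with $u\in L^\beta(Q)$ and $g\in L^{5/2}(Q)$. Then $(u,v)$ is strong and suitable. Its norm in $X\times X_v$ is bounded in terms of these norms of $u_0,v_0,u,g$.
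\end{lemma}

\begin{proof}
Since $P+g\in L^{5/2}(Q)$, we have $v\in X_v$. Hence $u\nabla v$ and $ru-\mu u^k$ belong to $L^2(Q)$. The theory of the heat equation then gives $u\in L^2(H^1)$ and $\partial_tu\in L^2((H^1)')$.

For $1<m\le\alpha$, define $\Theta_n$ by $\Theta_n(0)=\Theta_n'(0)=0$ and $\Theta_n''(\sigma)=m\sigma^{m-2}1_{(1/n,n)}(\sigma)$. Testing with $\Theta_n'(u)$ gives
\[
\sup_t\int_\Omega\Theta_n(u)+\iint_Q\Theta_n''(u)|\nabla u|^2\lesssim\int_\Omega u_0^m+\iint_Qu^m(1+|\nabla v|^2).
\]
The right side is finite because $u^m\in L^{5/3}(Q)$ and $\nabla v\in L^5(Q)$. Thus $u^{m/2}\in W_2$, and the choice $m=\alpha$ shows that $u\in X$.

Now take $m=p$, test with $\varphi\Theta_n'(u)$ and let $n\to\infty$. This gives
\begin{multline}\label{idu}
\frac d{dt}\int_\Omega\frac{P\varphi}{p-1}+\int_\Omega\varphi\Big(\frac4p|\nabla u^{p/2}|^2+p'\mu u^{p+k-1}\Big)\\
=\int_\Omega\Big[\frac{P\partial_t\varphi}{p-1}+p'rP\varphi-\varphi\nabla P\cdot\nabla v-\Big(\frac{\nabla P}{p-1}+p'P\nabla v\Big)\cdot\nabla\varphi\Big].
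\end{multline}
Testing the $v$-equation with $-\nabla\cdot(\varphi\nabla v)$ gives
\begin{equation}\label{idv}
\frac d{dt}\int_\Omega\varphi\frac{|\nabla v|^2}2+\int_\Omega\varphi|\Delta v|^2
=\int_\Omega\Big[\frac{|\nabla v|^2}2\partial_t\varphi+\varphi\nabla P\cdot\nabla v-g\varphi\Delta v-(\Delta v+g)\nabla v\cdot\nabla\varphi\Big].
\end{equation}
The terms $\varphi\nabla P\cdot\nabla v$ cancel in the sum, and \eqref{suit} follows.
\end{proof}

\begin{lemma}\label{L:uniq}
For $f\in L^{5/2}(Q)$, there is at most one strong solution.
\end{lemma}

\begin{proof}
Let $(U,V)$ be the difference of two strong solutions $(u_i,v_i)$. Test its equations with $U$ and $V-\Delta V$. The damping has a good sign, so
\begin{multline*}
\frac d{dt}\big(\|U\|^2+\|V\|_{H^1}^2\big)+\|\nabla U\|^2+\|V-\Delta V\|^2\\
\lesssim\|U\|^2+\|U\nabla v_1\|^2+\|u_2\nabla V\|^2+\|(u_1+u_2)^{p-1}U\|^2+\|fV\|^2 .
\end{multline*}
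The coefficients $\nabla v_1$, $u_2$ and $(u_1+u_2)^{p-1}$ belong to $L^5(Q)$. We conclude by \eqref{GN2}, \eqref{GN3} and Gronwall's lemma.
\end{proof}

\begin{lemma}\label{L:LE}
A suitable weak solution satisfies, for $0\le\varphi\in C^1(\overline Q)$ and a.e.\ $t$,
\begin{multline}\label{LE}
\int_\Omega(\en\varphi)(t)+c\int_0^t\!\!\int_\Omega\di\varphi\le\int_\Omega\en_0\varphi(0)+\int_0^t\!\!\int_\Omega(\en\,\partial_t\varphi-\nabla\en\cdot\nabla\varphi)\\
+C\int_0^t\!\!\int_\Omega\Big[\big(P|\nabla v|+|g||\nabla v|+\en\big)|\nabla\varphi|+(\en+g^2)\varphi\Big],
\end{multline}
where $c,C>0$ depend only on $\Omega,p,r$. In particular,
\begin{equation}\label{glob}
\esssup_t\int_\Omega\en+\iint_Q\di\lesssim\int_\Omega\en_0+\iint_Qg^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathrm{II}$ be the second fundamental form of $\partial\Omega$. For tangential $H^1$ vector fields $Y,Z$, the polarized form of \cite[Theorem~3.1.1.1]{Gr} reads
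\[
\int_\Omega(\nabla\cdot Y)(\nabla\cdot Z)=\int_\Omega\partial_iY_j\,\partial_jZ_i+\int_{\partial\Omega}\mathrm{II}(Y,Z).
\]
Take $Y=\varphi\nabla v$ and $Z=\nabla v$. Bound the boundary term by the trace inequality $W^{1,1}(\Omega)\to L^1(\partial\Omega)$, applied to $\varphi|\nabla v|^2$. We obtain
\[
\int_\Omega\big(\varphi|\Delta v|^2+\Delta v\nabla v\cdot\nabla\varphi\big)\ge\frac34\int_\Omega\varphi|D^2v|^2+\frac12\int_\Omega\nabla|\nabla v|^2\cdot\nabla\varphi-C\int_\Omega(\varphi+|\nabla\varphi|)|\nabla v|^2 .
\]
Insert this in \eqref{suit} and use $|g\Delta v|\le\frac14|D^2v|^2+3g^2$. This proves \eqref{LE}. Taking $\varphi=1$ and using Gronwall's lemma gives \eqref{glob}.
\end{proof}

\subsection{A regularized system}\label{s:reg}
Assume the hypotheses of Theorem~\ref{T1}. Choose $f_\varepsilon\in C_c^\infty(Q)$ with $f_\varepsilon\to f$ in $L^{5/2}(Q)$. Consider \eqref{sys} with control $f_\varepsilon$, data $(e^{\varepsilon\Delta}u_0+\varepsilon,\,e^{\varepsilon\Delta}v_0)$, and the additional term $-\varepsilon u^{6p}$ on the right of the first equation. By \cite{Am}, it has a maximal classical solution with $u_\varepsilon>0$ and $v_\varepsilon\ge0$. Integration over $\Omega$ gives
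\begin{equation}\label{mass}
\sup_t\int_\Omega u_\varepsilon+\iint\big(\mu u_\varepsilon^k+\varepsilon u_\varepsilon^{6p}\big)\le C .
\end{equation}
For fixed $\varepsilon$, the source $u_\varepsilon^p$ is therefore bounded in $L^6$. By maximal regularity, $v_\varepsilon$ and $\nabla v_\varepsilon$ are bounded. Duhamel's formula and \eqref{HK} then bound $u_\varepsilon$, so the solution exists on $[0,T]$. It satisfies \eqref{idu} and \eqref{idv}, with the extra term $p'\varepsilon\int_\Omega\varphi u_\varepsilon^{7p-1}$ on the left of \eqref{idu}.

We now derive bounds independent of $\varepsilon$, and drop the subscript. Set
\[
\mathcal E(t)=\sup_{[0,t]}\int_\Omega\en+\int_0^t\!\!\int_\Omega\big(|\nabla u^{p/2}|^2+|\Delta v|^2+\mu u^{p+k-1}+\varepsilon u^{7p-1}\big),\qquad m(t)=\int_\Omega v,
\]
and $A(t)=1+\|f_\varepsilon(t)\|_{L^{5/2}}^{5/2}$. Note that $\|v\|_{H^1}^2\lesssim\mathcal E+m^2$. The energy identity with $\varphi=1$, together with \eqref{GN3}, gives the first inequality below. Integrating the $v$-equation gives the second:
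\begin{equation}\label{two}
\mathcal E(t)\lesssim1+\int_0^tA(\mathcal E+m^2),\qquad
m(t)^2\lesssim1+\Big(\int_0^t\!\!\int_\Omega u^p\Big)^2+\int_0^tA(\mathcal E+m^2).
\end{equation}
The point is to estimate the square of the \emph{time-integrated} production. For $0<d\le p$,
\[
\Big(\int_0^t\!\!\int_\Omega u^p\Big)^2\le\iint_Qu^{p-d}\ \int_0^t\!\!\int_\Omega u^{p+d}.
\]
We use one of two values of $d$.
\begin{itemize}
\item Let $p\le5/3$, or let $\mu>0$ and $k\ge p-2/3$. Take $d=2/3$. The first factor is bounded by \eqref{mass}. The second is $\lesssim\mathcal E(t)$, because $\int_\Omega u^{p+2/3}\le\|u\|_{L^1}^{2/3}\|u^{p/2}\|_{L^6}^2$.
\item Let $\mu>0$ and $k\ge(p+1)/2$. Take $d=k-1$. Then $p-d\le k$, so the first factor is again bounded. The second is at most $\mathcal E(t)/\mu$.
\end{itemize}
In both cases, \eqref{two} yields $\mathcal E+m^2\lesssim1+\int_0^tA(\mathcal E+m^2)$. By Gronwall's lemma,
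\begin{equation}\label{apriori}
\mathcal E(T)+\sup_{[0,T]}m^2\le C .
\end{equation}

\subsection{Existence of weak solutions (proof of Theorem \ref{T1})}\label{s:ex}
By \eqref{apriori}, $u_\varepsilon^{p/2}$ is bounded in $W_2$, and $v_\varepsilon$ is bounded in $L^\infty(H^1)\cap L^2(H^2)\subset L^{10}(Q)$. By \eqref{GN1}, $\en_\varepsilon$ is bounded in $L^{5/3}(Q)$.

If $p\le2$, the identity $\nabla u=\frac2pu^{1-p/2}\nabla u^{p/2}$ bounds $\nabla u_\varepsilon$ in $L^{5p/(p+3)}(Q)$. If $p>2$, testing with $\log(1+u_\varepsilon)$ gives
\[
\iint_Q\frac{|\nabla u_\varepsilon|^2}{1+u_\varepsilon}\le C+\iint_Q\big(u_\varepsilon|\Delta v_\varepsilon|+ru_\varepsilon^2\big)\le C .
\]
In that case $|\nabla u|^2\lesssim|\nabla u|^2/(1+u)+|\nabla u^{p/2}|^2$, so $\nabla u_\varepsilon$ is bounded in $L^2(Q)$.

The equations bound $\partial_tu_\varepsilon$ in $L^1((H^3)')$ and $\partial_tv_\varepsilon$ in $L^{5/3}(Q)$. By \cite[Corollary~4]{Si}, along a subsequence, $u_\varepsilon\to u$ in $L^1(Q)$ and $v_\varepsilon\to v$ in $L^2(H^1)$. We may also assume a.e.\ convergence. Hence $u_\varepsilon^{p/2}$ and $\nabla v_\varepsilon$ converge strongly in $L^a(Q)$ for every $a<10/3$. The functions $\nabla u_\varepsilon^{p/2}$ and $\Delta v_\varepsilon$ converge weakly in $L^2(Q)$.

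Next, $g_\varepsilon\to g$ strongly in $L^2(Q)$. Indeed, $f_\varepsilon^2v_\varepsilon^2$ is equi-integrable, because $f_\varepsilon$ converges in $L^{5/2}(Q)$ and $v_\varepsilon$ is bounded in $L^{10}(Q)$. Also $\varepsilon u_\varepsilon^{6p}\to0$ in $L^1(Q)$, because $\varepsilon\iint_Qu_\varepsilon^{7p-1}\le C$ and $7p-1>6p$.

These convergences allow us to pass to the limit in both equations and in the right side of \eqref{suit}. There we write $\nabla P=2u^{p/2}\nabla u^{p/2}$ and use that $P\nabla v$ is bounded in $L^{10/9}(Q)$. The left side of \eqref{suit} is lower semicontinuous for a.e.\ $t$. Fatou's lemma gives $\mu u^{p+k-1}\in L^1(Q)$. \qed

\subsection{An $\varepsilon$-regularity result}\label{s:eps}
In this subsection $(u,v)$ is a suitable weak solution with $(u_0,v_0)\in L^\alpha\times W^{6/5,5/2}$ and $g\in L^{5/2}(Q)$. For $z=(t_0,x_0)\in(0,T]\times\Omega$ and $0<R\le1$, put
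\[
B_R=B(x_0,R)\cap\Omega,\qquad I_R=(\max\{0,t_0-R^2\},t_0),\qquad Q_R=Q_R(z)=I_R\times B_R .
\]
Omitting $z$ when it is fixed, we define
\[
a(z,R)=\frac1{R^3}\iint_{Q_R}\en,\qquad E(z,R)=\frac1R\Big(\esssup_{I_R}\int_{B_R}\en+\iint_{Q_R}\di\Big).
\]
Clearly $a\le E$. Applying \eqref{GN1} to cut-offs of $u^{p/2}$ and $\nabla v$, and then H\"older's inequality, we get
\begin{equation}\label{sob}
\|\en\|_{L^{5/3}(Q_{R/2})}\lesssim R\,E(R),\qquad \frac1{R^2}\iint_{Q_{R/2}}\en^{3/2}\lesssim E(R)^{3/2}.
\end{equation}

Fix $\psi\in X_v$, possibly zero, and define
\[
\omega(R)=\sup_{z,\ \rho\le R}\Big\{\rho+\frac1\rho\int_{B_\rho}\en_0+\frac1\rho\iint_{Q_\rho}\big(g^2+|D^2\psi|^2+|\nabla\psi|^4\big)+\frac1{\rho^3}\iint_{Q_\rho}|\nabla\psi|^2\Big\}.
\]
We have $\en_0\in L^{3/2}(\Omega)$, $g,D^2\psi\in L^{5/2}(Q)$ and $\nabla\psi\in L^5(Q)$. By H\"older's inequality and the absolute continuity of the integral, $\omega(R)\to0$ as $R\to0$.

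Let $0\le\eta\le1$ be a smooth cut-off, equal to $1$ on $Q_{R/4}$ and to $0$ on $((0,t_0)\times\Omega)\setminus Q_{R/2}$, with $|\nabla\eta|^2+|\partial_t\eta|\lesssim R^{-2}$. Take $\varphi=\eta^2$ in \eqref{LE} and use $|\nabla\en|\lesssim\en^{1/2}\di^{1/2}$. After absorbing the term in $\di$, we obtain
\begin{equation}\label{cacc}
E(R/4)\lesssim a(R)+\omega(R)+\frac1{R^2}\iint_{Q_{R/2}}P|\nabla v| .
\end{equation}

For $0<\rho\le R$ and $t\le t_0$, we shall use the backward kernel
\[
\Gamma_\rho(t,x)=G(t_0+\rho^2-t,x,x_0),
\]
which satisfies $\partial_t\Gamma_\rho+\Delta\Gamma_\rho=0$ and $\partial_{\bf n}\Gamma_\rho=0$.

\begin{proposition}\label{P:eps}
There is $\varepsilon_0\in(0,1)$, depending only on $\Omega,p,r$ and an upper bound for $T$, with the following property. Let $0<\rho_*\le R_*\le1$ and $\omega(R_*)\le\varepsilon_0^3$. Suppose that every $z$ has a radius $R\in[\rho_*,R_*]$ with $E(z,R)\le\varepsilon_0$. Then $(u,v)$ is strong, and its norm is bounded in terms of $\rho_*$, $\|g\|_{L^{5/2}(Q)}$ and the initial data.
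\end{proposition}

\begin{proof}
Suppose that $E=E(R)\le1$ and $\omega=\omega(R)\le1$. Let $\theta\le1/4$ and $\rho=\theta R$. We use \eqref{LE} for $t<t_0$ with $\varphi=\rho^2\Gamma_\rho\eta$. By \eqref{HK},
\[
\varphi\gtrsim\rho^{-1}\ \text{on }Q_\rho,\qquad\varphi\lesssim\rho^{-1},\qquad|\nabla\varphi|\lesssim\rho^{-2}.
\]
Moreover, $\Gamma_\rho\lesssim R^{-3}$ and $|\nabla\Gamma_\rho|\lesssim R^{-4}$ wherever $\nabla\eta$ or $\partial_t\eta$ is nonzero. Integrating by parts in the term $\eta\nabla\en\cdot\nabla\Gamma_\rho$, we find
\begin{align*}
\iint(\en\,\partial_t\varphi-\nabla\en\cdot\nabla\varphi)
&=\rho^2\iint\big(\en\Gamma_\rho\partial_t\eta+\en\nabla\eta\cdot\nabla\Gamma_\rho-\Gamma_\rho\nabla\en\cdot\nabla\eta\big)\\
&\lesssim\rho^2\iint_{Q_R}\big(R^{-5}\en+R^{-4}\en^{1/2}\di^{1/2}\big)\lesssim\theta^2E .
\end{align*}
By \eqref{sob}, the term $P|\nabla v||\nabla\varphi|$ contributes $O(\theta^{-2}E^{3/2})$. The term $|g||\nabla v||\nabla\varphi|$ contributes $O(\theta^{-2}(\omega E)^{1/2})$. The remaining terms contribute $O(\theta^{-2}\omega)$, since $R\le\omega$. Therefore
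\[
E(\theta R)\le C_1\theta^2E(R)+C_1\theta^{-2}\big(E(R)^{3/2}+\omega(R)^{1/2}\big),
\]
where $C_1$ depends only on $\Omega,p,r$.

Fix $\theta$ with $C_1\theta^2\le1/2$, and require $4C_1\theta^{-2}\varepsilon_0^{1/2}\le1$. By induction, $E(z,\theta^jR)\le\varepsilon_0$ for all $j\ge0$. Hence $E(z,\rho)\le\varepsilon_0/\theta$ for every $z$ and every $\rho\le\rho_*$. By \eqref{sob},
\[
\rho^{-2}\iint_{Q_\rho(z)}|\nabla v|^3\lesssim(\varepsilon_0/\theta)^{3/2}\qquad\text{for all }z\text{ and }\rho\le\rho_*/2 .
\]
If $\varepsilon_0$ is small enough, Lemma~\ref{L:lin} gives $u\in L^\beta(Q)$. We conclude by Lemma~\ref{L:strong}. The norm $\|\nabla v\|_{L^{10/3}(Q)}$, which enters Lemma~\ref{L:lin}, is controlled by \eqref{glob} and \eqref{GN1}.
\end{proof}

\subsection{Regularity criterion (proof of Theorem \ref{T2})}\label{s:crit}
Assume (i), and write $v=\bar v+\psi$ with $\psi\in X_v$ and $|\bar v|\le M$. Then $v\in L^\infty(L^m)$ for all $m<\infty$, so $g\in L^{5/2}(Q)$. Moreover, $\bar v\in L^2(H^2_{\bf n})$ and
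\[
\partial_t\bar v-\Delta\bar v=P+h,\qquad h=g-\partial_t\psi+\Delta\psi\in L^{5/2}(Q).
\]
We verify the hypothesis of Proposition~\ref{P:eps}. In Steps 1--3, constants may depend on $M$, $\|h\|_{L^{5/2}(Q)}$, $\omega(1)$ and the bound \eqref{glob}, but not on $z$.

\step1{A bounded signal limits the production over all scales.}
Let $F=(M+1-\bar v)^2$. Then $1\le F\le(2M+1)^2$ and
\[
\partial_tF-\Delta F=-2(M+1-\bar v)(P+h)-2|\nabla\bar v|^2 .
\]
Multiply by $\Gamma_\rho$ and integrate over $I_R\times\Omega$. By \eqref{HK}, $\int_\Omega\Gamma_\rho^{5/3}\lesssim(t_0+\rho^2-t)^{-1}$. Therefore, for $\rho\le R\le1$,
\begin{equation}\label{dini}
\int_{I_R}\!\int_\Omega(P+|\nabla\bar v|^2)\Gamma_\rho\lesssim1+\|h\|_{L^{5/2}(Q)}\|\Gamma_\rho\|_{L^{5/3}(I_R\times\Omega)}\lesssim1+\Big(\log\frac R\rho\Big)^{3/5}.
\end{equation}
Taking $\rho=R$ and using $\en\lesssim P+|\nabla\bar v|^2+|\nabla\psi|^2$, we get $a(z,R)\lesssim1$ for all $z$ and $R\le1$.

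\step2{The energy flux is sublinear.}
Let $\zeta$ be a spatial cut-off, equal to $1$ on $B_{R/2}$ and supported in $B(x_0,R)$. Since $\partial_{\bf n}\bar v=0$,
\begin{align*}
\int_\Omega\zeta^4|\nabla\bar v|^4&=-\int_\Omega\bar v\,\nabla\cdot(\zeta^4|\nabla\bar v|^2\nabla\bar v)\\
&\lesssim M\Big(\int_\Omega\zeta^4|\nabla\bar v|^4\Big)^{1/2}\Big(\int_{B_R}|D^2\bar v|^2+R^{-2}|\nabla\bar v|^2\Big)^{1/2}.
\end{align*}
It follows that $\iint_{Q_{R/2}}|\nabla v|^4\lesssim R\,(E(R)+\omega(R))$. On $Q_{R/2}$, H\"older's inequality and \eqref{sob} give
\[
\frac1{R^2}\iint_{Q_{R/2}}P|\nabla v|\le\frac1{R^2}\|P\|_{L^1}^{3/8}\|P\|_{L^{5/3}}^{5/8}\|\nabla v\|_{L^4}\lesssim a(R)^{3/8}\big(E(R)+\omega(R)\big)^{7/8}.
\]
Insert this in \eqref{cacc} and apply Young's inequality. Since $a^3\lesssim a$ by Step~1, we arrive at
\begin{equation}\label{rec}
E(R/4)\le\tfrac14E(R)+C_2\big(a(R)+\omega(R)\big).
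\end{equation}

\step3{Every point has a scale of small energy.}
Choose $R_*\le1$ with $\omega(R_*)\le\varepsilon_0^3$, and put $R_j=4^{-j}R_*$. Choose $\tau\in(0,1)$ with $C_2\tau\le1/4$, and let $J_j=\{t\in I_{R_j}:t<t_0-\tau R_j^2\}$. The set $I_{R_j}\setminus J_j$ has length at most $\tau R_j^2$. For $j<N$, \eqref{HK} gives $\Gamma_{R_N}\gtrsim R_j^{-3}$ on $J_j\times B_{R_j}$. Hence
\[
a(R_j)\le\tau E(R_j)+C\omega(R_j)+C\int_{J_j}\!\int_\Omega(P+|\nabla\bar v|^2)\Gamma_{R_N}.
\]
Each time belongs to a number of intervals $J_j$ that is bounded in terms of $\tau$. Summing \eqref{rec} over $0\le j<N$ and using \eqref{dini}, we obtain
\[
\sum_{j=1}^NE(z,R_j)\le E(z,R_*)+C\Big(1+N^{3/5}+\sum_{j<N}\omega(R_j)\Big).
\]
By \eqref{glob}, $E(z,R_*)\lesssim1/R_*$. Since $\omega(R_j)\to0$, the right side is $o(N)$, uniformly in $z$. Thus there is an $N$ such that every $z$ satisfies $E(z,R_j)\le\varepsilon_0$ for some $j\le N$. Proposition~\ref{P:eps}, with $\rho_*=R_N$, shows that $(u,v)$ is strong.

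\step4{The bound \eqref{bound}.}
If $v$ is bounded, take $\psi=0$ and $h=g$. Then $\|g\|_{L^{5/2}(L^s)}\lesssim M(1+\|f\|_{L^{5/2}(L^s)})$, and
\[
\rho^{-1}\iint_{Q_\rho}g^2\lesssim\rho^{12/5-6/s}\|g\|^2_{L^{5/2}(L^s)},\qquad\frac{12}5-\frac6s>0 .
\]
So $\omega$, $R_*$, $N$ and $\rho_*$ are controlled by the quantities listed in the theorem. Proposition~\ref{P:eps} then gives \eqref{bound}.

\step5{Condition {\rm(ii)}, uniqueness and suitability.}
Let $P\in L^{5/2}(Q)$ and $1/m=2/5-1/s$. On any interval $I$,
\[
\|fw\|_{L^{5/2}(I\times\Omega)}\le\|f\|_{L^{5/2}(I;L^s)}\|w\|_{L^\infty(I;L^m)}.
\]
Split $(0,T)$ into finitely many intervals on which this norm of $f$ is small. A contraction argument gives $w\in X_v$ with $\partial_tw-\Delta w+w=P+fw$ and $w(0)=v_0$. By \eqref{GN3} and Gronwall's lemma, $w=v$. Hence $g\in L^{5/2}(Q)$ and $\nabla v\in L^5(Q)$. In particular,
\[
\rho^{-2}\iint_{Q_\rho(z)}|\nabla v|^3\lesssim\|\nabla v\|^3_{L^5(Q_\rho(z))}\to0\quad\text{as }\rho\to0,\text{ uniformly in }z .
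\]
Lemmas \ref{L:lin} and \ref{L:strong} show that $(u,v)$ is strong.

Finally, uniqueness is Lemma~\ref{L:uniq}. A strong solution has $g=\partial_tv-\Delta v-P\in L^{5/2}(Q)$, so it is suitable by Lemma~\ref{L:strong}. \qed

\section{Optimal control and blow-up}

\subsection{Existence of an optimal solution (proof of Theorem \ref{T3})}\label{s:opt}
All admissible states are strong by Theorem~\ref{T2}. Let $(u_n,v_n,f_n)$ be a minimizing sequence. Then $f_n$ is bounded in $L^{5/2}(L^s)$ and $0\le v_n\le v_{\max}$. By \eqref{bound}, $(u_n,v_n)$ is bounded in $X\times X_v$.

Along a subsequence, $f_n\rightharpoonup f\in\mathcal F$ and $(u_n,v_n)$ converges weakly to some $(u,v)\in X\times X_v$. By \cite[Corollary~4]{Si} and interpolation, $u_n\to u$ in $L^a(Q)$ for $a<\beta$, and $v_n\to v$ in $L^a(Q)$ for $a<\infty$. Therefore $u_n\nabla v_n$, $u_n^p$, $u_n^k$ and $f_nv_n$ converge weakly in $L^1(Q)$ to the expected limits.

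So $(u,v)$ is a strong solution with control $f$. It is suitable by Theorem~\ref{T2}, and $v\le v_{\max}$. Since $J$ is weakly lower semicontinuous, $(u,v,f)$ is a minimizer. \qed

\subsection{A control that produces blow-up (proof of Theorem \ref{T4})}\label{s:blow}
The cells will form a thin shell that bounces between the two boundary spheres with increasing speed $S$. Each crossing raises $v$ by nearly the same amount everywhere. The trailing edge of the shell is a rarefaction shock, and the control holds it together. It needs to act strongly only in a layer of width $1/S$. The $L^q$ cost is then about $S^{2-1/q}$, while the production is about $S^{2-2/p}$, which is larger when $p>2q$. The notation in Steps 1--6 is local to this proof.

\step1{Reduction to the choice of $u$.}
Put $\xi=(|x|^3-1)/7\in[0,1]$ and $\kappa(\xi)=(3|x|^2/7)^2$. Then $dx$ is a constant multiple of $d\xi$, and $\Delta=\partial_\xi\kappa\,\partial_\xi$ on radial functions.

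Let $u>0$ and $j$ be smooth functions of $(t,\xi)$ with $u_t+j_\xi=0$, and with $j=u_\xi=0$ at $\xi=0,1$. Define
\[
w=\frac j{\kappa u},\qquad v=c(t)-\int_0^\xi w-\log u .
\]
Then $\kappa(u_\xi+uv_\xi)=-j$, so the $u$-equation and both boundary conditions hold. We fix $c(t)$ by requiring
\begin{equation}\label{mean}
m(t):=\int_0^1v\,d\xi=m_0+\int_0^t\!\!\int_0^1u^p .
\end{equation}
Then $g=v_t-\Delta v-u^p$ has zero mean. It equals $c'-\mathcal R+\mathcal V$, where
\[
\mathcal R=u^p+\partial_t\int_0^\xi w,\qquad\mathcal V=(\kappa w)_\xi-(\partial_t-\Delta)\log u .
\]
Consequently, for any function $\lambda(t)$,
\begin{equation}\label{gq}
\|g(t)\|_{L^q(0,1)}\le2\big\||\mathcal R-\lambda(t)|+|\mathcal V|\big\|_{L^q(0,1)}.
\end{equation}
If $v>0$, the $v$-equation holds with $f=1+g/v$. Only the smoothness and positivity of $\kappa$ will be used, so we may also work in the coordinate $1-\xi$.

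\step2{An inviscid pulse reflected by a wall.}
Let $\Phi>1$ solve $(\Phi-1)(\Phi^p-1)=1$. Put $c_0=1/(\Phi-1)$ and $\sigma_*=1-1/\Phi$. For $\sigma,y\ge0$, set
\[
(U,W)(\sigma,y)=\begin{cases}(\Phi,0)&\text{if }y<1/\Phi-c_0\sigma,\\
(1,1)&\text{if }\max\{1/\Phi-c_0\sigma,\ \sigma-\sigma_*\}<y<\sigma+1/\Phi,\\
(0,0)&\text{otherwise.}\end{cases}
\]
Extend $U$ evenly and $W$ oddly in each variable. Since $c_0(\Phi-1)=1$ and $c_0=\Phi^p-1$, every jump line of speed $c$ satisfies
\begin{equation}\label{RH}
c[U]=[UW],\qquad c[W]=[U^p].
\end{equation}
In particular $U_\sigma+(UW)_y=0$ in distributions. The lines meet only at $\sigma=0$ and $\sigma=\pm\sigma_*$.

Let $\chi$ be the standard radial mollifier on $\R^2$, and put $U_\varepsilon=\chi_\varepsilon*U$ and $F_\varepsilon=\chi_\varepsilon*(UW)$. Then $\partial_\sigma U_\varepsilon+\partial_yF_\varepsilon=0$ and $|F_\varepsilon|\le U_\varepsilon\le\Phi$. We call the $\varepsilon$-neighbourhoods of the jump lines the \emph{layers}. Off the layers, $U_\varepsilon$ and $F_\varepsilon$ are locally constant.

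Fix $\gamma\in(0,1/2)$ such that
\[
\vartheta:=\min\{1,\ p/2-q-2\gamma q\}>0 .
\]
Every derivative of $\chi$ is $O(\chi^{1-\gamma})$. By H\"older's inequality, the derivatives of order $i=1,2$ satisfy, for all $\delta\in(0,1)$,
\begin{equation}\label{moll}
|\partial^iU_\varepsilon|+|\partial^iF_\varepsilon|\lesssim\varepsilon^{-i}U_\varepsilon^{1-\gamma}\le\varepsilon^{-i}\delta^{-\gamma}(\delta+U_\varepsilon).
\end{equation}

For $\sigma\ge3/2$, $y\ge0$ and small $\varepsilon$, we have $U_\varepsilon=F_\varepsilon=\Pi(y-\sigma+\sigma_*,\varepsilon)$. Here
\[
\Pi(y,\varepsilon)=H(y/\varepsilon)-H((y-1)/\varepsilon),
\]
where $H$ increases from $0$ to $1$ and $H'$ is smooth, even and compactly supported. Let $\Psi=\int_{-\infty}^y\Pi$. Then
\[
\partial_\varepsilon\Psi=L(y/\varepsilon)-L((y-1)/\varepsilon),\qquad L(z)=-\int_{-\infty}^zz'H'(z')\,dz'.
\]
Since $0\le L\lesssim\min\{H,1-H\}$, the function $\partial_\varepsilon\Psi$ is supported in the layers, and
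\begin{equation}\label{psi}
|\partial_\varepsilon\Psi|\lesssim\Pi,\qquad|\partial_\varepsilon\Pi|+|\partial_\varepsilon^2\Psi|\lesssim|\partial_y\Pi| .
\end{equation}

\step3{Parameters.}
Put $\nu=2\vartheta/(pq)$. For $n\ge n_0$, with $n_0$ large, let
\[
S_n=n^{1+\nu},\qquad\delta_n=S_n^{-2/p},\qquad h_n=S_n\delta_n .
\]
Since $2(1+\nu)<p$, we have $h_{n+1}-h_n\lesssim h_n/n\le h_n\delta_n$. To a pair $(h,\tilde\kappa)$ of positive numbers we associate
\[
\delta=(h^2\tilde\kappa)^{-1/(p-2)},\qquad S=\tilde\kappa^{1/2}\delta^{-p/2},\qquad\varepsilon=\delta^{p/2-1}.
\]
Thus $\delta S=\tilde\kappa h$, $S^2=\tilde\kappa\delta^{-p}$, $\varepsilon\delta S=\tilde\kappa^{1/2}$ and $\varepsilon\le\delta^{3/2}$.

The $n$-th cycle consists of a reflection at one wall, followed by a crossing to the other wall. We orient $\xi$ so that the first wall is $\xi=0$. During this cycle, $h,\delta,S$ will be comparable to $h_n,\delta_n,S_n$. All constants are independent of $n$ and $n_0$.

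\step4{The reflection.}
Take $(h,\tilde\kappa)=(h_n,\kappa(0))$ and $y=\xi/\delta$. Let $\sigma$ run from $-2$ to $2$ with $d\sigma/dt=S/\delta$. Set
\[
u=1+\delta^{-1}U_\varepsilon(\sigma,y),\qquad j=S\delta^{-1}F_\varepsilon(\sigma,y).
\]
With $W_\varepsilon=F_\varepsilon/(\delta+U_\varepsilon)$, we have $\kappa w=SW_\varepsilon$ and
\[
\mathcal R=\frac{S^2}{\kappa(0)}\Big((\delta+U_\varepsilon)^p+\int_0^y\frac{\kappa(0)}{\kappa(\delta y')}\,\partial_\sigma W_\varepsilon\,dy'\Big).
\]
For each $\sigma$, the layers have $y$-measure $O(\varepsilon)$. So \eqref{moll} gives $|\mathcal R|+|\mathcal V|\lesssim S^2\delta^{-2\gamma}$ everywhere. Off the layers, $\mathcal V=0$.

Suppose now that $\sigma$ is at distance at least $C\varepsilon$ from $\{0,\pm\sigma_*\}$. Then the layers are disjoint and avoid $y=0$. In a layer of speed $c$ we have $\partial_\sigma W_\varepsilon=-c\,\partial_yW_\varepsilon$, and at its ends $W_\varepsilon=W+O(\delta)$. Integrating by parts and using \eqref{RH}, we see that this layer contributes $-[U^p]+O(\delta)$ to the integral. The jumps telescope. Therefore, off the layers,
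\[
\mathcal R=\lambda(t)+O(S^2\delta),\qquad\lambda(t)=S^2U(\sigma,0)^p/\kappa(0).
\]
The reflection lasts $4\delta/S$. The layers and the excluded times together have $(t,\xi)$-measure $O(\varepsilon\delta/S)=O(S^{-2})$.

\step5{The crossing.}
Fix a large constant $C_0$. Choose a smooth $\zeta:[0,1]\to[0,1]$ with $|\zeta'|\lesssim1$ and $|\zeta''|\lesssim1/\delta_n$, such that
\[
\zeta=0\text{ on }[0,C_0\delta_n],\qquad\zeta(X)=X\text{ on }[2C_0\delta_n,1-2C_0\delta_n],\qquad\zeta=1\text{ on }[1-C_0\delta_n,1].
\]
Let $1_*$ be the indicator of the complement of the middle interval. Take
\[
h=h_n+(h_{n+1}-h_n)\zeta(X),\qquad\tilde\kappa=\kappa(\zeta(X)).
\]
Then $\delta$, $S$, $\varepsilon$ and $h^\sharp:=\delta S/\kappa(X)=h\tilde\kappa/\kappa(X)$ are functions of $X$, and
\begin{equation}\label{slow}
\tilde\kappa=\kappa(X)+O(\delta),\qquad|\delta_X|\lesssim\delta,\qquad|\varepsilon_X|\lesssim\varepsilon,\qquad|\delta_{XX}|+|h^\sharp_X|/h\lesssim\delta+1_* .
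\end{equation}
Let $X(t)$ solve $X'=S(X)$, going from $(2-\sigma_*)\delta(0)$ to $1-(3-\sigma_*)\delta(1)$. With $y=(\xi-X)/\delta$, set
\[
u=1+\delta^{-1}\Pi(y,\varepsilon),\qquad j=-\partial_t\big(\Psi(y,\varepsilon)\big)=S\delta^{-1}(\Pi+\delta_X\Pi^\sharp),
\]
where $\Pi^\sharp=y\Pi-(p/2-1)\varepsilon\,\partial_\varepsilon\Psi$. Near both ends of the crossing the parameters are constant. There these formulas coincide with those of reflections $n$ and $n+1$, so the phases join smoothly.

We have $w=S\mathcal W/\kappa(X)$ and $\int_0^\xi w=h^\sharp\int_{-\infty}^y\mathcal W\,dy'$, where
\[
\mathcal W(X,y)=\frac{\kappa(X)}{\kappa(X+\delta y)}\,\frac{\Pi+\delta_X\Pi^\sharp}{\delta+\Pi}
\]
is bounded and supported in $|y|\le2$. Differentiating in time,
\begin{equation}\label{Rcross}
\mathcal R=\Big[\delta^{-p}(\delta+\Pi)^p-\frac{S^2}{\kappa(X)}(1+y\delta_X)\mathcal W\Big]+S\int_{-\infty}^y\big(h^\sharp_X\mathcal W+h^\sharp\mathcal W_X\big)\,dy' .
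\end{equation}
By \eqref{moll}, \eqref{psi} and \eqref{slow}, $|\mathcal W_X|\lesssim\delta+1_*$ off the layers, and $|\mathcal W_X|\lesssim\delta^{-\gamma}$ in them. Since $\varepsilon\delta^{-\gamma}\le\delta$, the last term of \eqref{Rcross} is $O(S^2\delta(\delta+1_*))$. For the bracket and for $\mathcal V$ there are three regions.
\begin{itemize}
\item Outside the pulse, the bracket equals $1=O(S^2\delta^2)$, and $\mathcal V=0$.
\item Inside the pulse but off the layers, $\Pi=1$ and $\mathcal W=1+O(\delta)$. The bracket is $O(S^2\delta)$, because $\delta^{-p}=S^2/\tilde\kappa$. Also $\mathcal V=O(S)=O(S^2\delta)$.
\item In the layers, the bracket is $O(S^2)$, and \eqref{moll} gives $\mathcal V=O(S^2\delta^{-2\gamma})$.
\end{itemize}
The crossing lasts a time comparable to $1/S$. The pulse has width $O(\delta)$, the layers have width $O(1/S)$, and $1_*\ne0$ during a time $O(\delta/S)$. In this phase we take $\lambda=0$.

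\step6{Summation over the cycles.}
By Steps 4 and 5, during cycle $n$ the function $|\mathcal R-\lambda|+|\mathcal V|$ is
\begin{itemize}
\item $O(S_n^2\delta_n^{-2\gamma})$ on a set of measure $O(S_n^{-2})$;
\item $O(S_n^2\delta_n)$ on a set of measure $O(\delta_n/S_n)$;
\item $O(S_n^2\delta_n^2)$ on the rest, which has measure $O(1/S_n)$.
\end{itemize}
Since $1/S_n=\delta_n^{p/2}$, inequality \eqref{gq} gives
\begin{equation}\label{cost}
\iint_{\text{cycle }n}|g|^q\lesssim S_n^{-1}(S_n^2\delta_n)^q\,\delta_n^\vartheta .
\end{equation}
The total duration $T\lesssim\sum_nn^{-1-\nu}$ is finite.

During crossing $n$ we have $\int_0^1u^p\gtrsim\delta_n^{1-p}=S_nh_n$. By \eqref{mean}, cycle $n$ increases $m$ by at least a fixed multiple of $h_n$. Take $m_0=n_0h_{n_0}$. Since $h_n$ is a positive power of $n$, it follows that
\[
m\gtrsim nh_n=n^{-\nu}S_n^2\delta_n\quad\text{during cycle }n .
\]
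In particular, $m(t)\to\infty$ as $t\uparrow T$. The oscillation of $v(t)$ is at most
\[
\int_0^1|w|+\log\max u\lesssim h_n .
\]
Hence $v\ge m/2>0$ if $n_0$ is large. By \eqref{cost} and $\delta_n^\vartheta\le n^{-2\vartheta/p}=n^{-\nu q}$,
\[
\iint_Q|f-1|^q\lesssim\sum_nn^{-1-\nu}\,n^{\nu q}\,\delta_n^\vartheta\le\sum_nn^{-1-\nu}<\infty .
\]
This proves the first assertion of the theorem.

\step7{No suitable weak solution exists.}
Suppose that $(\tilde u,\tilde v)$ is a suitable weak solution with the same data and control. Let $t_1\in[0,T]$ be the largest time up to which it coincides with $(u,v)$, and assume $t_1<T$.

On a slightly longer interval, $f$ is bounded and $f\tilde v-\tilde v\in L^{10}$. So Subsection~\ref{s:eps} applies to $(\tilde u,\tilde v)$ with $\psi=0$. Consider \eqref{cacc} for $t_0\le t_1+\tau$. The part of $Q_R(z)$ before $t_1$ contributes $O(R^2)$ to the integrals on the right, because the solution is smooth there. For fixed $R$, the part after $t_1$ contributes $o(1)$ as $\tau\to0$, uniformly in $z$, because the integrands belong to $L^1(Q)$.

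Choosing first $R$ and then $\tau$ small, we get $\omega(R)\le\varepsilon_0^3$ and $E(z,R/4)\le\varepsilon_0$ for all $z\in(0,t_1+\tau]\times\Omega$. By Proposition~\ref{P:eps} and Lemma~\ref{L:uniq}, the two solutions coincide up to $t_1+\tau$. This is a contradiction, so $t_1=T$. But then $\int_\Omega\tilde v$ is unbounded, which contradicts $\tilde v\in L^\infty(H^1)$. \qed

\appendix
\section{A linear estimate for rough drifts}

For $b\ge0$ on $\R^{1+3}$, let
\[
[b]=\sup\Big(\rho^{-2}\iint_{\mathcal C}b^3\Big)^{1/3},
\]
where $\mathcal C$ ranges over all cylinders of radius $\rho>0$ and height $\rho^2$. Let $\mathcal K(t,x)=t^{-2}e^{-c|x|^2/t}1_{t>0}$, with $c$ as in \eqref{HK}. We use Krylov's parabolic version of the Chiarenza--Frasca inequality \cite[Theorem~4.1]{Kr}. In dual form, and after a dilation, it states that
\begin{equation}\label{kry}
\|\mathcal K*(bw)\|_{L^m(\R^{1+3})}\le C_m[b]\,\|w\|_{L^m(\R^{1+3})},\qquad 3/2<m<\infty .
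\end{equation}

\begin{lemma}\label{L:lin}
There is $\varepsilon_1>0$, depending only on $\Omega$, $p$ and an upper bound for $T$, with the following property. Let $(u,v)$ be a weak solution with $u_0\in L^\alpha$. Suppose that
\[
\rho^{-2}\iint_{Q_\rho(z)}|\nabla v|^3\le\varepsilon_1\quad\text{for all }z\in(0,T]\times\Omega\text{ and }\rho\le\rho_1 .
\]
Then $\|u\|_{L^\beta(Q)}\le C\|u_0\|_{L^\alpha}$, where $C$ depends on the solution only through $\rho_1$ and $\|\nabla v\|_{L^{10/3}(Q)}$.
\end{lemma}

\begin{proof}
Extend functions by zero outside $Q$. Put $b=|\nabla v|1_{\{|\nabla v|>L\}}$. A cylinder of radius $\rho\le\rho_1/2$ meets $Q$ inside some $Q_{2\rho}(z)$. For larger cylinders we use $\iint b^3\le L^{-1/3}\iint_Q|\nabla v|^{10/3}$. Hence $[b]^3\le4\varepsilon_1$ if $L$ is large.

Testing the $u$-equation with solutions of the backward heat problem gives Duhamel's formula. We drop the nonpositive term $-\mu u^k$ and use \eqref{HK}. For $\lambda>0$, the function $U=e^{-(r+\lambda)t}u$ then satisfies
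\[
0\le U\le U_0+\mathcal TU,\qquad U_0=e^{t\Delta}u_0,\qquad\mathcal Tw=C\,1_Q\,(e^{-\lambda t}\mathcal K)*\big((b+L)w\big).
\]
Note that $\|e^{-\lambda t}\mathcal K\|_{L^1}\lesssim\lambda^{-1/2}$. By \eqref{kry}, the positive operator $\mathcal T$ has norm $\lesssim\varepsilon_1^{1/3}+L\lambda^{-1/2}$ on both $L^{5p/3}(Q)$ and $L^\beta(Q)$. Choose $\varepsilon_1$ small and then $\lambda$ large, so that both norms are at most $1/2$.

Iterating, $U\le\sum_{i<n}\mathcal T^iU_0+\mathcal T^nU$, and $\mathcal T^nU\to0$ in $L^{5p/3}(Q)$. Thus $U\le\sum_{i\ge0}\mathcal T^iU_0$ and $\|U\|_{L^\beta(Q)}\le2\|U_0\|_{L^\beta(Q)}$. Finally, the energy estimate for $U_0^{\alpha/2}$ and \eqref{GN1} give $\|U_0\|_{L^\beta(Q)}\lesssim\|u_0\|_{L^\alpha}$.
\end{proof}

\end{document}
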